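\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{Th}{Theorem}
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{rmq}{Remark}

\title{Weyl's law for a membrane with a rough random density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of Dirichlet eigenvalues below $\lambda^2$ of $-\Delta u=\mu Wu$, in dimension $d\ge2$, when the density $W$ is only H\"older continuous of exponent $s$. The known bound on the remainder in Weyl's law is $O(\lambda^{d-s+\eps})$. We prove that for almost every such density it is $O(\lambda^{d-\min(2s,1)+\eps})$, and that two regimes appear. For $s<1/2$, the exponent $d-2s$ is exact. For $s>1/2$ and $d\ge 3$, Weyl's two-term formula holds. When the density is perturbed by a fractional Brownian field of index $H<1/2$, we compute the second term, which is a bulk term of order $\lambda^{d-2H}$.
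\end{abstract}

\maketitle

\section{Introduction}

How much smoothness an elliptic operator needs for Weyl's law to hold with its sharp remainder, and what the remainder becomes below that threshold, is an old question of spectral theory. We consider it for a clamped membrane $\Omega\subset\R^d$ with a positive density $W$:
\begin{equation}\label{eq:pb}
-\Delta u=\mu\,Wu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
The number $N_W(\lambda)$ of eigenvalues $\mu<\lambda^2$ is also the number of negative eigenvalues of the semiclassical operator $-\lambda^{-2}\Delta-W$. Its leading term requires no smoothness \cite{BS}, and our object is the remainder
$$\mathcal R_W(\lambda):=N_W(\lambda)-c_d\lambda^d\int_\Omega W^{d/2},\qquad c_d:=\frac{|\{\zeta\in\R^d:|\zeta|<1\}|}{(2\pi)^d}.$$

For coefficients of class $C^s$, $0<s<1$, Dirichlet--Neumann bracketing gives $\mathcal R_W=O(\lambda^{d-s/(1+s)})$ \cite{Met}. The best bound we know of is $O(\lambda^{d-s+\eps})$, due to Zielinski \cite{Zi} (see also \cite{Miy}). The sharp bound $O(\lambda^{d-1})$ was obtained by Bronstein and Ivrii \cite{BI,Iv} for coefficients whose first derivatives have a logarithmic modulus of continuity. Mikkelsen \cite{Mik} reviews the semiclassical results and asks whether the sharp bound survives under less smoothness.

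We answer the question for \emph{almost every} density. The exponent $s$ is then replaced by $2s$, so that the transition takes place at half a derivative. The picture is clearest when $W$ is a regular function plus $\sigma$ times a fractional Brownian field of index $H$. Almost surely, for an explicit constant $\gamma_{d,H}$,
\begin{align}
\mathcal R_W(\lambda)&\;\sim\;-\gamma_{d,H}\,\sigma^2\lambda^{d-2H}\int_\Omega W^{d/2-2-H}&&\text{if }H<1/2,\label{eq:i1}\\
\mathcal R_W(\lambda)&\;\sim\;-\frac{c_{d-1}}4\,\lambda^{d-1}\int_{\partial\Omega}W^{(d-1)/2}&&\text{if }H>1/2,\ d\ge3.\label{eq:i2}
\end{align}
One can thus distinguish two regimes.
\begin{itemize}
\item In the \emph{bulk regime} \eqref{eq:i1}, the remainder is a second order effect of the variations of $W$ over one wavelength. The sharp bound $O(\lambda^{d-1})$ fails.
\item In the \emph{boundary regime} \eqref{eq:i2}, Weyl's two-term formula holds. For smooth coefficients this formula is proved under a hypothesis on the periodic billiard trajectories. Here $W$ is nowhere differentiable, and no classical flow is used.
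\end{itemize}

Anomalous second terms have been studied for fractal boundaries \cite{Berry,Lap} and for random fractals \cite{CCH}. For Liouville quantum gravity, the leading term of the counting function is found in \cite{BW}, and the expansion of the heat trace is studied in \cite{BK}. Smith and Zworski \cite{SZ} showed that the heat trace of a Schr\"odinger operator detects the Sobolev regularity of the potential. Our problem differs from heat trace problems in that the spectral cutoff is sharp. The expansion of a smoothed trace does not imply \eqref{eq:i1}, and the main part of the work is to remove the smoothing.

The results are stated in Section \ref{sec:main} and commented on in Section \ref{sec:ex}. Section \ref{sec:strat} outlines the proof, which occupies Sections \ref{sec:field} to \ref{sec:end}. The standard tools are stated in the appendix.

{\bf Notations.} We write $\jb x=(1+|x|^2)^{1/2}$. The pairing $\jb{\cdot,\cdot}$ is bilinear, $\delta_x$ is the Dirac mass at $x$, and $\Delta_U$ is the Dirichlet Laplacian of an open set $U$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(\lambda^{-n})$ for every $n$. The constants $C,c>0$ may change from line to line and never depend on $\lambda$.

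\section{Main results}\label{sec:main}

\subsection{Definition of the model and assumptions}
Throughout, $d\ge2$ and $\Omega\subset\R^d$ is a bounded domain with $C^2$ boundary. The fractional Brownian field $B_H$ of index $H\in(0,1)$ is the continuous centered Gaussian field with $B_H(0)=0$ and $\E|B_H(x)-B_H(y)|^2=|x-y|^{2H}$. We set
$$\theta:=\min(2H,1),\qquad m:=\frac d2-2-H,$$
\begin{equation}\label{eq:gamma}
\gamma_{d,H}:=\frac{4^{H-1}\,\Gamma(1+H)^2\,\Gamma(\frac d2+H)}{(4\pi)^{d/2}\,\Gamma(\frac d2)\,\Gamma(2+2H)\,\Gamma(\frac d2-1-H)} .
\end{equation}
Note that $\gamma_{d,H}\neq0$ whenever $H<1/2$.

``Almost every'' refers to prevalence \cite{HSY}. A property holds for \emph{almost every positive $W\in C^s(\overline\Omega)$} if there is a random element $X$ of $C^s(\overline\Omega)$, with a tight law, such that for \emph{every} $W_0\in C^s(\overline\Omega)$ the property holds for $W_0+X$ almost surely on the event $\{\min(W_0+X)>0\}$.

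\subsection{Main results}

\begin{Th}\label{th:fbm}
Let $0<H<s<1$, $\sigma>0$, $W_0\in C^s(\overline\Omega)$ and $W=W_0+\sigma B_H$. There is $c>0$ such that the following holds almost surely on the event $\{\min_{\overline\Omega}W>0\}$. If $d\ge3$ or $H<1/2$, then
\begin{equation}\label{eq:main}
\mathcal R_W(\lambda)=-\frac{c_{d-1}}4\lambda^{d-1}\int_{\partial\Omega}W^{\frac{d-1}2}-\gamma_{d,H}\,\sigma^2\lambda^{d-2H}\int_\Omega W^{m}+O(\lambda^{d-\theta-c}).
\end{equation}
If $d=2$ and $H\ge1/2$, then $\mathcal R_W(\lambda)=O(\lambda^{1+\eps})$ for all $\eps>0$.
\end{Th}

\begin{Th}\label{th:prev}
Let $0<s<1$. For almost every positive $W\in C^s(\overline\Omega)$,
\begin{equation}\label{eq:upper}
\mathcal R_W(\lambda)=O(\lambda^{d-\min(2s,1)+\eps})\qquad\text{for all }\eps>0,
\end{equation}
and moreover:

$\bullet$ {\bf Bulk regime:} if $s<1/2$, then
\begin{equation}\label{eq:exact}
\limsup_{\lambda\to\infty}\frac{\log|\mathcal R_W(\lambda)|}{\log\lambda}=d-2s.
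\end{equation}

$\bullet$ {\bf Boundary regime:} if $s>1/2$ and $d\ge3$, then for some $c=c(d,s)>0$,
\begin{equation}\label{eq:weyl2}
\mathcal R_W(\lambda)=-\frac{c_{d-1}}4\lambda^{d-1}\int_{\partial\Omega}W^{\frac{d-1}2}+O(\lambda^{d-1-c}).
\end{equation}
\end{Th}

\begin{rmq}[About positivity]
If $W_0>0$ on $\overline\Omega$, the probability of the event in Theorem \ref{th:fbm} tends to $1$ as $\sigma\to0$.
\end{rmq}

\begin{rmq}[What is left open]
By \eqref{eq:exact}, when $s<1/2$ no bound valid for \emph{all} densities of class $C^s$ can have an exponent below $d-2s$. We do not determine the worst case exponent. For $s=1/2$, and for $d=2$ with $s>1/2$, we do not remove the factor $\lambda^\eps$ from \eqref{eq:upper}. We treat a scalar density only, and not a rough matrix of coefficients.
\end{rmq}

\section{Examples}\label{sec:ex}

\subsection{Rough surfaces}
For $d=2$, \eqref{eq:pb} is the eigenvalue problem of the Laplace--Beltrami operator of the metric $W|\ud x|^2$. For $H<1/2$, Theorem \ref{th:fbm} and the duplication formula give
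$$N_W(\lambda)-\frac{\lambda^2}{4\pi}\int_\Omega W\;\sim\;\frac{\sigma^2H\,\Gamma(1+H)^2}{32\sqrt\pi\,\Gamma(1-H)\,\Gamma(\frac32+H)}\;\lambda^{2-2H}\int_\Omega W^{-1-H}.$$
The counting function thus ends up above its Weyl term, in spite of the Dirichlet condition. For $d\ge3$ and $H<1/2$ it ends up below. In both cases the spectrum determines $H$, in the spirit of Berry's prediction for fractal resonators \cite{Berry}.

\subsection{The Brownian case}
For $H=1/2$ the two terms of \eqref{eq:main} have the same order. In dimension $3$ the bulk term vanishes, as $1/\Gamma(0)=0$, and Weyl's two-term formula holds. In dimension $4$ it acquires a correction:
$$\lambda^{-3}\,\mathcal R_W(\lambda)\longrightarrow-\frac1{24\pi^2}\int_{\partial\Omega}W^{3/2}-\frac{3\sigma^2}{1024\pi}\int_\Omega W^{-1/2}.$$

\section{Strategy of the proof}\label{sec:strat}

We take the wavelength as the unit of length, so that the noise has size $\lambda^{-H}$ at unit scale. On any cube, the noise contains a Gaussian constant which is independent of the rest. Averaging over this constant turns the counting function into a smoothed trace (Section \ref{sec:field}). This device comes from the proofs of Wegner estimates \cite{Weg,FHLM}.

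In Section \ref{sec:res}, we estimate smoothed traces by expanding the resolvent to second order and applying the Helffer--Sj\"ostrand formula, as is done in \cite{BGEM} for randomly perturbed matrices. We expand around a different constant density at each point. By a symmetry, the first order terms then add up to a quantity of second order, which accounts for the exponent $2H$.

Section \ref{sec:conc} removes the smoothing by an induction on scales. Resampling the noise in a cube changes the remainder by the remainders of that cube, up to a surface term. Hence the fluctuations on large cubes are controlled by the remainders on small ones, while the means are controlled by Section \ref{sec:res}. It remains to compute a trace which is smoothed at an almost macroscopic scale. This is done in Section \ref{sec:second}, and Section \ref{sec:end} collects the results.

\section{Decomposition of the random field}\label{sec:field}

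\subsection{A field with a variance profile}
Fix $H\in(0,1)$ and a radial $\varphi\in C_c^\infty(\{|x|<1\})$ with $\int\varphi\ne0$. Put $K=\varphi*\varphi$, and normalize $\varphi$ so that
\begin{equation}\label{eq:norm}
2\int_0^\infty t^{2H-1}\big(K(0)-K(z/t)\big)\,\ud t=|z|^{2H}.
\end{equation}
Let $\Xi$ be a white noise on $\R^d\times(0,\infty)$. Both theorems will follow from the study of $W=W_0+X$, where
\begin{equation}\label{eq:X}
X(x)=\int_{0<t\le1}\sigma(t)\,t^{H-\frac{d+1}2}\,\varphi\Big(\frac{x-y}t\Big)\,\Xi(\ud y,\ud t),
\end{equation}
under the following hypotheses, for some constant $C_0$:
\begin{enumerate}
\item[(a)] $W_0$ is deterministic and $\|W_0\|_{C^H(\overline\Omega)}\le C_0$;
\item[(b)] the profile $\sigma$ is deterministic and $C_0^{-1}\log^{-2}(e/t)\le\sigma(t)\le C_0$.
\end{enumerate}
All estimates are uniform in such $W_0$ and $\sigma$.

\emph{From now on, space and scales are dilated by the factor $\lambda$}, and we keep the same letters for the dilated functions. The domain becomes $U_\lambda=\lambda\Omega$, and $X=X_{(0,\lambda]}$, where
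$$X_I(x)=a\int_{t\in I}\sigma(t/\lambda)\,t^{H-\frac{d+1}2}\,\varphi\Big(\frac{x-y}t\Big)\,\Xi(\ud y,\ud t),\qquad a:=\lambda^{-H}.$$
For an open set $U\subset U_\lambda$, let $N(U,V)$ be the number of negative eigenvalues of $-\Delta_U-V$. Thus $N_W(\lambda)=N(U_\lambda,W)$. We work with the slightly regularized remainder
$$R(U,V):=\int_0^1N(U,V+\tau u)\,\ud u-c_d\int_UV_+^{d/2},\qquad\tau:=\lambda^{-d}.$$

Fix $M\ge1$ and $\alpha\in(0,1/2)$, and let $L_*$ be the largest power of $2$ not exceeding $\lambda^{1-\alpha}$. Let $\Fc_*$ be generated by the noise at scales $t>L_*$. Define
$$W_*:=W-X_{(0,L_*]},\qquad \Ec:=\{1/M\le W_*\le M\text{ on }U_\lambda\}\in\Fc_*.$$
We write $Z\prec\zeta$, or $Z=O_\prec(\zeta)$, if $\|\one_\Ec Z\|_{L^p}\le C_{p,\eps}\lambda^\eps\zeta$ for all $p<\infty$ and $\eps>0$.

By scaling, Gaussian tails and a union bound, the following holds w.o.p.\ on the convex hull of $U_\lambda$, for all powers of two $2\le\ell\le2\lambda$ (with $\sigma=0$ beyond $1$):
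\begin{equation}\label{eq:good}
|X_{(0,1]}|\le a\log\lambda,\qquad |X_{(\ell/2,\ell]}|+\ell\,|\nabla X_{(\ell/2,\ell]}|\le a\,\ell^H\log\lambda .
\end{equation}
Summing over $\ell$ gives $|W-W_*|\le C\lambda^{-\alpha H}\log\lambda$. It also shows that, on $\Ec$ and w.o.p., the function $V=W$ satisfies
\begin{equation}\label{eq:class}
\frac1{2M}\le V\le2M,\qquad|V(x)-V(y)|\le\kappa\,\jb{x-y}^H,\qquad\kappa:=Ca\log\lambda .
\end{equation}
By \eqref{eq:crude}, all the traces below are bounded by $C\lambda^d(1+\|V\|_\infty)^{d/2}$. Events whose complements hold w.o.p.\ are therefore negligible in every $L^p$ norm, and we discard them without further comment.

\subsection{Averaging over a constant}
Fix $\chi\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[-4M,1]$. For $\tau\le\nu\le1$, a standard Gaussian variable $\xi$ and an independent variable $u$ uniform on $[0,1]$, put
$$f(E):=\chi(E)\,\mathbb P(\nu\xi+\tau u>E),\qquad F(t):=f(-\log t).$$
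The function $F$ is supported in a fixed compact subset of $(0,\infty)$, and
\begin{equation}\label{eq:symb}
|F^{(j)}(t)|\le C_j(\nu+|t-1|)^{-j}\qquad(j\ge0).
\end{equation}
Define also
$$A_V:=e^{\Delta_U+V},\qquad k_w(z):=\int_{\R^d}e^{\ii z\cdot\zeta}f(|\zeta|^2-w)\frac{\ud\zeta}{(2\pi)^d},$$
$$\Dc(U,V):=\Tr F(A_V)-\int_Uk_{V(x)}(0)\,\ud x .$$

\begin{lem}\label{lem:mode}
Let $U\subset U_\lambda$ be a nonempty open set of diameter at most $CL$, with $L\le\lambda$, and let $2\le\ell\le\min(L,L_*)$. There are a standard Gaussian variable $\xi$, which is a linear function of the noise at scales $(\ell/2,\ell]$, and a number $\nu$ with
\begin{equation}\label{eq:nu}
c\,a\,\ell^H(\ell/L)^{d/2}\log^{-2}\lambda\le\nu\le Ca\,\ell^H,
\end{equation}
such that on $U$ the function $W^\perp:=W-\nu\xi$ depends only on the part of the noise orthogonal to $\xi$. On $\Ec$ and w.o.p., $W^\perp$ satisfies \eqref{eq:class}, and the average over $\xi$ alone is
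\begin{equation}\label{eq:avg}
\E_\xi R(U,W)=\Dc(U,W^\perp)+O(1).
\end{equation}
\end{lem}

\begin{proof}
Let
$$h(y,t)=\frac{2\cdot\one_{\dist(y,U)\le\ell}\;\one_{\ell/2<t\le\ell}}{\ell\,a\,\sigma(t/\lambda)\,t^{H+(d-1)/2}\int\varphi}.$$
Adding $h$ to $\Xi$ adds $1$ to $W$ on $U$. So $\xi=\Xi(h)/\|h\|_2$ and $\nu=1/\|h\|_2$ have the first property, and \eqref{eq:nu} follows from (b). In particular $\tau\le\nu\le C\lambda^{-\alpha H}$. Since $|\xi|\le\log\lambda$ w.o.p., $W^\perp$ satisfies \eqref{eq:class}.

The average of $N(U,W^\perp+\nu\xi+\tau u)$ is $\Tr f(-\Delta_U-W^\perp)$, except for the cutoff $\chi$. By \eqref{eq:crude}, this cutoff contributes $O(\lambda^de^{-c/\nu^2})$. The Weyl term is averaged in the same way, and inserting $\tau u$ in it costs $O(\tau|U|)=O(1)$.
\end{proof}

\section{Resolvent expansion of the smoothed trace}\label{sec:res}

\subsection{Two statements}
This section is deterministic. For a number $w$, we have $A_w=e^we^{\Delta_U}$.

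\begin{propo}\label{prop:freeze}
Let $0<s<1$, and let $V$ be continuous on $U$, with $|V|\le2M$ and $|V(x)-V(y)|\le\kappa'\jb{x-y}^s$. Put $\Theta=1/L$ if $U$ is a cube of side $L\ge1$, and $\Theta=1$ otherwise. Then
$$\Big|\Tr F(A_V)-\int_UF(A_w)(x,x)\big|_{w=V(x)}\ud x\Big|\le C\kappa'^2\,|U|\,\nu^{-1-2s}\Big(1+\frac\Theta\nu\Big).$$
\end{propo}

\begin{propo}\label{prop:cube}
Let $\eps>0$, and let $Q\subset U_\lambda$ be a cube of side $L$, with $\nu L\ge\lambda^\eps$. If $V$ is continuous and satisfies \eqref{eq:class}, then
$$|\Dc(Q,V)|\le C_\eps\big(L^{d-1}+\kappa^2L^d\nu^{-1-2H}\big).$$
\end{propo}

\subsection{Proof of Proposition \ref{prop:freeze}}
Let $z$ be a nonreal point in the support of the almost analytic extension of $F$ given by Proposition \ref{prop:HS}. Then $c\le|z|\le C$. Put $\eta=|\Im z|$ and $n^2=\eta^{-1}+\Theta\eta^{-2}$. For $x\in U$ and $|w|\le2M$, let
$$G_w=(A_w-z)^{-1},\qquad g=G_w\delta_x:=-z^{-1}\delta_x+z^{-1}G_w\big[A_w(\cdot,x)\big].$$
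We give the measure $b\,\delta_x+h$, where $h\in L^2(U)$, the norm $|b|+\|h\|_2$. A kernel with a Gaussian bound maps such measures boundedly to $L^2\cap L^\infty$. Let $\omega(y)=\jb{\eta(y-x)}$.

\begin{Claim}\label{cl:1}
We have $\|\omega g\|\le Cn$ and $\|\omega\,\partial_wg\|\le Cn/\eta$.
\end{Claim}

\begin{proof}
Let $(E_j,\psi_j)$ be the normalized eigenpairs of $-\Delta_U$, and $t_j=e^{w-E_j}$. Then
$$\big\|G_w[A_w(\cdot,x)]\big\|_2^2=\sum_j\frac{t_j^2\,\psi_j(x)^2}{|t_j-z|^2},\qquad \sum_jt_j^2\,\psi_j(x)^2\le C.$$
So the first sum is always at most $C\eta^{-2}$. On a cube, $\psi_j^2\le(2/L)^d$. By lattice point counting, an interval of length $\eta$ in a fixed compact subset of $(0,\infty)$ contains at most $C(\eta L^d+L^{d-1})$ of the $t_j$. In both cases we get $\|g\|\le Cn$.

As $\omega$ is $\eta$-Lipschitz, the kernel of $[A_w,\omega]$ is bounded by $C\eta\,e^{-c|y-y'|^2}$. The identity $\omega G_w=G_w\omega+G_w[A_w,\omega]G_w$ then gives $\|\omega g\|\le C\|g\|$, and $\|\omega G_wh\|_2\le C\eta^{-1}\|\omega h\|_2$ for $h\in L^2$. We conclude with $\partial_wg=-G_wA_wg$.
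\end{proof}

Now take $w=V(x)$ and $B=A_V-A_w$. Write $B=B_1+B_2$, where
$$B_1=e^w\int_0^1e^{u\Delta_U}(V-w)\,e^{(1-u)\Delta_U}\,\ud u.$$
The difference $(A_V-z)^{-1}-G_w$ has a continuous kernel, and the resolvent identity gives
\begin{equation}\label{eq:exp}
\big[(A_V-z)^{-1}-G_w\big](x,x)=-\jb{g,B_1g}-\jb{g,B_2g}+\jb{Bg,(A_V-z)^{-1}Bg}.
\end{equation}

\begin{Claim}\label{cl:2}
The last two terms of \eqref{eq:exp} are $O(\kappa'^2n^2\eta^{-1-2s})$.
\end{Claim}

\begin{proof}
Expanding the exponential in the Feynman--Kac formula \eqref{eq:FK} gives
\begin{align*}
|B(y,y')|&\le C\kappa'\jb{y'-x}^se^{-c|y-y'|^2},\\
|B_2(y,y')|&\le C\kappa'^2\jb{y-x}^s\jb{y'-x}^se^{-c|y-y'|^2}.
\end{align*}
It remains to use $\jb{y-x}^s\le C\eta^{-s}\omega(y)$, Claim \ref{cl:1} and $\|(A_V-z)^{-1}\|\le1/\eta$.
\end{proof}

\begin{Claim}\label{cl:3}
The integral of $\jb{g,B_1g}$ over $x\in U$ is $O(\kappa'^2n^2\eta^{-1-2s}|U|)$.
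\end{Claim}

\begin{proof}
The kernel
$$q_w(x,y)=e^w\int_0^1\big(e^{u\Delta_U}G_w\big)(x,y)\,\big(e^{(1-u)\Delta_U}G_w\big)(x,y)\,\ud u$$
is symmetric in $(x,y)$. Hence the integral to be estimated is
\begin{multline}\label{eq:anti}
\iint q_{V(x)}(x,y)\big(V(y)-V(x)\big)\ud x\,\ud y\\
=\frac12\iint\big(q_{V(x)}-q_{V(y)}\big)(x,y)\,\big(V(y)-V(x)\big)\ud x\,\ud y.
\end{multline}
For two measures $\mu,\mu'$ of the above form we have, uniformly in $u\in(0,1)$,
$$\int\omega^2\,\big(e^{u\Delta_U}|\mu|\big)\big(e^{(1-u)\Delta_U}|\mu'|\big)\le C\|\omega\mu\|\,\|\omega\mu'\|.$$
Indeed, $\omega(y)\le C\omega(y_1)\jb{y-y_1}$, and integration in $y$ composes the two heat kernels into a kernel with a fixed Gaussian bound. By Claim \ref{cl:1}, it follows that
$$\int_U\omega(y)^2\,|\partial_wq_w(x,y)|\,\ud y\le Cn^2/\eta .$$
Fix $x$, and consider the $y$ such that $r\le\jb{x-y}<2r$. For these, $|V(y)-V(x)|\le2\kappa'r^s$. So $|q_{V(x)}-q_{V(y)}|$ is at most the integral of $|\partial_wq_w|$ over the set $\{|w|\le2M,\ |w-V(x)|\le2\kappa'r^s\}$, which does not depend on $y$. These $y$ thus contribute at most $C\kappa'^2r^{2s}\jb{\eta r}^{-2}n^2/\eta$ to the inner integral of \eqref{eq:anti}. We sum over $r=1,2,4,\dots$, using $0<s<1$.
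\end{proof}

By Claims \ref{cl:2} and \ref{cl:3}, the integral of \eqref{eq:exp} over $U$ is at most
$$C\kappa'^2|U|\big(\eta^{-2-2s}+\Theta\,\eta^{-3-2s}\big).$$
Since $\Tr F(A_V)=\int_UF(A_V)(x,x)\,\ud x$, Proposition \ref{prop:HS} concludes the proof.\qed

\subsection{Proof of Proposition \ref{prop:cube}}
We have $f(|\zeta|^2-w)=-\int\one_{|\zeta|^2<E+w}f'(E)\,\ud E$, with $\|f'\|_1\le C$. The decay of the Fourier transform of a ball and integration by parts give, for bounded $w$ and all $j$,
\begin{equation}\label{eq:k}
|k_w(z)|\le C\jb z^{-\frac{d+1}2},\qquad|k_w(z)|\le C_j(\nu|z|)^{-j},\qquad|\partial_wk_w(z)|\le C.
\end{equation}
By the method of images, $F(A_w)(x,x)-k_w(0)=\sum\pm k_w(x-x')$, where $x'$ runs over the images of $x$ outside $Q$. At most $C$ images are within distance $L$ of $x$. They contribute $O(\jb{\dist(x,\partial Q)}^{-(d+1)/2})$, whose integral over $Q$ is $O(L^{d-1})$. The others contribute $O((\nu L)^{-j})$ for all $j>d$, which is negligible. We conclude by Proposition \ref{prop:freeze} with $s=H$.\qed

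\section{Concentration of the counting function}\label{sec:conc}

\subsection{Cutting the domain}
The next lemma follows the singular value argument of Hundertmark, Killip, Nakamura, Stollmann and Veseli\'c \cite{HKNSV}. We denote by $S_r$ the open $r$-neighborhood of a set $S$.

\begin{lem}\label{lem:cut}
If $U\subset U_\lambda$ is open, $S$ is compact and $|V|\le2M$, then
$$|R(U,V)-R(U\setminus S,V)|\le C\,|S_1|\,(\log\lambda)^{2d}.$$
\end{lem}

\begin{proof}
We may assume $S\neq\emptyset$. Let $|V'|\le3M$ and $r=\log\lambda$. For an open set $O$, write $A^O=e^{\Delta_O+V'}$, extended by zero. By \eqref{eq:FK}, the operators
$$\one_{S_r^c}\big(A^U-A^{U\setminus S}\big),\qquad\one_{S_r}\big(A^O-A^{O\cap S_{2r}}\big)\quad(O=U,\ U\setminus S)$$
have norm $O(e^{-cr^2})$, since only the paths which travel a distance $r$ contribute to them. By \eqref{eq:crude}, the number of eigenvalues of $A^{O\cap S_{2r}}$ above $\lambda^{-3d}$ is at most $C|S_{2r}|r^{d/2}\le C|S_1|r^{2d}$. Thus $A^U-A^{U\setminus S}$ is within $O(\lambda^{-3d})$ of an operator of rank at most $C|S_1|r^{2d}$. Counting the eigenvalues above $1$, we get
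$$N(U\setminus S,V')\le N(U,V')\le N(U\setminus S,V'+\tau^2)+C|S_1|r^{2d}.$$
Take $V'=V+\tau u$ and integrate over $u\in[0,1]$. The shift by $\tau^2$ changes the integral by at most $C\tau\lambda^d=C$. Finally, the Weyl terms differ by $O(|S|)$.
\end{proof}

\subsection{Resampling the noise}
We split the noise into independent \emph{blocks}. To a dyadic cube $q$ of side $\ell\in\{2,4,\dots,L_*\}$ we attach the restriction of $\Xi$ to $q\times(\ell/2,\ell]$. To a unit dyadic cube we attach its restriction to $q\times(0,1]$. A block affects $W$ only in the concentric cube $3q$. Let $\E_{\le\ell}$ denote the average over all the blocks of side at most $\ell$.

Fix $p\ge2$ and set
$$\Lambda(L):=(1+aL^{1+H})^{1-\theta},\qquad\beta(L):=1+\max_Q\frac{\|\one_\Ec R(Q,W)\|_{L^p}}{\ell_Q^{\,d-1}\Lambda(\ell_Q)},$$
where $Q\subset U_\lambda$ runs over the open dyadic cubes of side $\ell_Q\in[1,L]$. Both functions are nondecreasing.

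\begin{lem}\label{lem:ES}
Let $U\subset U_\lambda$ be an open dyadic cube of side $L$, or let $U=U_\lambda$ and $L=\lambda$. For every power of two $1\le\ell\le\min(L,L_*)$,
$$\big\|\one_\Ec\big(R(U,W)-\E_{\le\ell}R(U,W)\big)\big\|_{L^p}\le C_p(\log\lambda)^C\,\beta(\ell)\,L^{d/2}\ell^{d/2-1}\Lambda(\ell).$$
\end{lem}

\begin{proof}
Let $W'$ be obtained by resampling the block of a cube $q$ of side $\ell'\le\ell$. Let $O$ be the intersection of $U$ with the interior of $3q$. Let $\mathcal Q$ be the family of maximal open dyadic cubes contained in $O$ with side in $[1,\ell']$.

A cube of $\mathcal Q$ of side $r<\ell'$ lies within distance $Cr$ of $\partial U$. So for each $r$, the family $\mathcal Q$ has at most $C(\ell'/r)^{d-1}$ cubes of side $r$. The compact set $S=\overline O\setminus\bigcup\mathcal Q$ is made of the boundaries of these cubes and of points within distance $C$ of $\partial U$. Hence $|S_1|\le C\ell'^{\,d-1}\log\lambda$. By Lemma \ref{lem:cut}, on $\Ec$ and w.o.p.,
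$$R(U,W)=R(U\setminus\overline O,W)+\sum_{Q\in\mathcal Q}R(Q,W)+O\big(\ell'^{\,d-1}(\log\lambda)^C\big).$$
The same holds for $W'$, with the same first term. Resampling does not affect $\Ec$, and $(\one_\Ec,W')$ has the law of $(\one_\Ec,W)$. Therefore
$$\big\|\one_\Ec\big(R(U,W)-R(U,W')\big)\big\|_{L^p}\le C_p(\log\lambda)^C\beta(\ell)\,\ell'^{\,d-1}\Lambda(\ell).$$
At most $C(L/\ell')^d$ blocks of side $\ell'$ affect $U$. We conclude by Proposition \ref{prop:ES}, since $d\ge2$ gives $\sum_{\ell'\le\ell}(L/\ell')^d\ell'^{\,2d-2}\le CL^d\ell^{d-2}\log\lambda$.
\end{proof}

\subsection{Induction on scales}

\begin{propo}\label{prop:conc}
For all open dyadic cubes $Q\subset U_\lambda$ of side $1\le L\le L_*$, we have $R(Q,W)\prec L^{d-1}\Lambda(L)$. Moreover,
\begin{equation}\label{eq:conc}
R(U_\lambda,W)-\E\big[R(U_\lambda,W)\,\big|\,\Fc_*\big]\prec\lambda^{d-\theta-\alpha(d/2-\theta)}.
\end{equation}
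\end{propo}

\begin{proof}
Let $\eps>0$ be small, and let $D$ be a power of two in $[\lambda^\eps,2\lambda^\eps]$. In this proof, the exponents denoted by $C$ depend only on $d$.

Suppose first that $aL^{1+H}\le D^{d+3}$. For a bounded constant $w\ge0$, we have $N(Q,w)=c_dw^{d/2}L^d+O(L^{d-1})$. Comparing $W$ with its extrema on $Q$ gives, on $\Ec$ and w.o.p.,
$$|R(Q,W)|\le C(L^{d-1}+\kappa L^{d+H})\le CD^{d+4}L^{d-1}.$$

Suppose now that $aL^{1+H}>D^{d+3}$. Apply Lemma \ref{lem:mode} with $\ell=L/D$. For large $\lambda$, we have $\nu\ge aL^HD^{-d-2}$, hence $\nu L\ge D$. Note that
$$a^2L\,(aL^H)^{-1-2H}=(aL^{1+H})^{1-2H}\le\Lambda(L),$$
where the inequality uses $aL^{1+H}\ge1$ when $H>1/2$. So \eqref{eq:avg} and Proposition \ref{prop:cube} give
$$\|\one_\Ec\,\E_{\le\ell}R(Q,W)\|_{L^p}\le\|\one_\Ec\,\E_\xi R(Q,W)\|_{L^p}\le C_{p,\eps}D^CL^{d-1}\Lambda(L).$$
Combining the two cases with Lemma \ref{lem:ES}, we obtain
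$$\beta(L)\le C_{p,\eps}D^C+C_p(\log\lambda)^C\beta(L/D)\qquad(D\le L\le L_*),$$
while the first case gives $\beta(D)\le C_{p,\eps}D^C$. After at most $1/\eps$ iterations, $\beta(L_*)\le C_{p,\eps}\lambda^{C\eps}$. This is the first assertion.

For \eqref{eq:conc}, apply Lemma \ref{lem:ES} to $U_\lambda$ with $\ell=L_*$, and use $\Lambda(L_*)\le C\lambda^{(1-\alpha)(1-\theta)}$.
\end{proof}

\section{Computation of the second term}\label{sec:second}

In this section $U=U_\lambda$, and we write $\Dc(V)=\Dc(U_\lambda,V)$. Let $\rho$ be the largest power of $2$ not exceeding $\lambda^{H/20}$. We shall use that
\begin{equation}\label{eq:rho}
\kappa\rho^2+\rho^3/\lambda\le C/\rho,\qquad(\kappa\rho)^3\le Ca^2/\rho .
\end{equation}

\subsection{Local dependence on the kernel}
Fix $x\in\R^d$. For a real symmetric kernel $B$ on $\R^d$, let $|B|_j$ be the least $\zeta$ such that
$$|B(y,y')|\le\zeta\,\jb{y-x}^je^{-|y-y'|^2/8}.$$
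Kernels on a subset of $\R^d$ are extended by zero. Put $F_1(t)=F(t)/t^2$ and
$$\Phi(A):=\big\langle A(\cdot,x),F_1(A)A(\cdot,x)\big\rangle=F(A)(x,x).$$

\begin{lem}\label{lem:loc}
There is an absolute integer $n_0\ge4$ such that, with $\|F\|:=\|F_1\|_{C^{n_0}}$, the differentials of $\Phi$ on the convex set $\{|A|_0\le C\}$ satisfy
$$|\ud^n\Phi(A)[B_1,\dots,B_n]|\le C\|F\|\prod_i|B_i|_{j_i}\qquad(n\le3,\ j_1+\dots+j_n\le3).$$
This holds for any smooth $F_1$ supported in a fixed compact subset of $\R$.
\end{lem}

\begin{proof}
Let $\varpi(y)=\jb{y-x}$ and $G=(A-z)^{-1}$, with $z$ bounded. The operators $[A,\varpi^j]\varpi^{1-j}$ are bounded. The commutator identity of Claim \ref{cl:1}, applied to truncations of the weight, then gives by induction $\|\varpi^jG\varpi^{-j}\|\le C|\Im z|^{-j-1}$. Also $\|\varpi^iB\varpi^{-i-j}\|\le C|B|_j$.

The $n$-th differential of $\jb{A(\cdot,x),GA(\cdot,x)}$ is a finite sum of products containing each $B_i$ once and at most four resolvents. The vectors at both ends have Gaussian decay. Moving the weights to one end bounds each product by $C|\Im z|^{-16}\prod|B_i|_{j_i}$. We conclude by Proposition \ref{prop:HS}.
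\end{proof}

For the function $F$ of Section \ref{sec:field}, we have $\|F\|\le C\nu^{-n_0}$. We shall combine Lemma \ref{lem:loc} with the following consequence of Chebyshev's inequality, for the bridge $b$ from $y$ to $y'$ in \eqref{eq:FK}:
\begin{equation}\label{eq:exit}
\mathbb P\big(\sup_u|b_u-x|\ge r\big)\le Cr^{-2}\jb{y-x}^2\jb{y-y'}^2 .
\end{equation}

\subsection{The boundary term}

\begin{propo}\label{prop:bdry}
Let $V$ be continuous on $\overline U$ and satisfy \eqref{eq:class}. Suppose that $|V(x)-V(y)|\le\kappa'\jb{x-y}^s$ for some $s\in(0,1)$. Then
$$\Dc(V)=-\frac{c_{d-1}}4\int_{\partial U}V^{\frac{d-1}2}+O\Big(\lambda^{d-1}\big(\nu+\nu^{-n_0}\rho^{-1/2}\big)+\nu^{-4}\kappa'^2\lambda^d\Big).$$
\end{propo}

\begin{proof}
By Proposition \ref{prop:freeze}, it suffices to integrate $\Phi(A_w)-k_w(0)$ over $x\in U$, with $w=V(x)$. Let $t=\dist(x,\partial U)$.

By \eqref{eq:exit}, $|e^{\Delta_U}-e^{\Delta_{\R^d}}|_2\le Ct^{-2}$. So, by Lemma \ref{lem:loc}, the points with $t\ge\rho$ contribute $O(\|F\|\lambda^{d-1}/\rho)$.

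If $t<\rho$, let $x'$ be the nearest boundary point, and $\Pi$ the tangent half-space at $x'$. In the ball of center $x$ and radius $\rho$, the set $U$ lies between two translates of $\Pi$ by $C\rho^2/\lambda$. Consider a bridge which stays in this ball and is killed in exactly one of $U$ and $\Pi$. The minimum of its normal coordinate lies in a fixed interval of length $C\rho^2/\lambda$. For a one-dimensional bridge from $y_1$ to $y_2$, the minimum has distribution function $e^{-(y_1-r)(y_2-r)}$ for $r\le\min(y_1,y_2)$, so its density is at most $1+|y_1-y_2|$. With \eqref{eq:exit}, this gives $|e^{\Delta_U}-e^{\Delta_\Pi}|_2\le C(\rho^2/\lambda+\rho^{-2})$.

By Lemma \ref{lem:loc}, the method of images and \eqref{eq:k}, we deduce that
$$\Phi(A_w)-k_w(0)=-k_{V(x')}(2te_d)+O\big(\|F\|(\rho^2/\lambda+\rho^{-2})+\kappa\rho\big),$$
where $e_d$ is a unit vector. We integrate in the coordinates $(x',t)$, whose Jacobian is $1+O(\rho/\lambda)$, and use \eqref{eq:rho}. By \eqref{eq:k}, extending the integral in $t$ from $(0,\rho)$ to $(0,\infty)$ costs $O(\rho^{-1/2})$. Finally,
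$$\int_0^\infty k_w(2te_d)\,\ud t=\frac14\int_{\R^{d-1}}f(|\zeta|^2-w)\frac{\ud\zeta}{(2\pi)^{d-1}}=\frac{c_{d-1}}4\,w^{\frac{d-1}2}+O(\nu).\qedhere$$
\end{proof}

\subsection{The bulk term}

\begin{propo}\label{prop:bulk}
Suppose that the profile equals a constant $\sigma_0$ on $(\lambda^{-2},\rho/\lambda]$, and let $Y=X_{(0,\rho]}$. If $V$ is deterministic, continuous and satisfies \eqref{eq:class}, then
$$\E\,\Dc(V+Y)=\Dc(V)-\gamma_{d,H}\,\sigma_0^2a^2\int_UV^m+O\Big(\lambda^{d-\theta}\big(\nu+\nu^{-n_0}\rho^{-\min(1,2-2H)}\big)\Big).$$
\end{propo}

\begin{proof}
Fix $x\in U$, and put $w=V(x)$ and $t=\dist(x,\partial U)$. For a function $v$ on $\R^d$, let $\|v\|_{(j)}=\sup_y|v(y)|\jb{y-x}^{-j}$. By \eqref{eq:good}, $|Y|\le C\kappa\rho$ on $U$ w.o.p.

\emph{Step 1: reduction to a quadratic form.} Let $T(v,v)$ be the coefficient of $u^2$ in the Taylor expansion at $0$ of $u\mapsto\Phi(e^{\Delta_{\R^d}+w+uv})$. By \eqref{eq:FK} and Lemma \ref{lem:loc}, the associated bilinear form extends to functions of polynomial growth, with
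\begin{equation}\label{eq:T}
|T(v,v')|\le C\|F\|\,\|v\|_{(j)}\|v'\|_{(j')}\qquad(j+j'\le3).
\end{equation}
For the same reasons, if $|v|\le C$, the third order Taylor remainder at $u=1$ is $O(\|F\|\,\|v\|_{(1)}^3)$.

By Lemma \ref{lem:loc}, the points with $t<\rho$ contribute $O(\|F\|\kappa\rho^2\lambda^{d-1})$ to $\Dc(V+Y)-\Dc(V)$. Let now $t\ge\rho$. By \eqref{eq:exit}, at a cost $O(\|F\|t^{-2})$ we may replace $A_V$ and $A_{V+Y}$ by $e^{\Delta_{\R^d}+w+v}$, with $v=(V-w)\one_U$ and $v=(V-w+Y)\one_U$ respectively. In both cases $\|v\|_{(1)}\le C\kappa\rho$. We also expand $k_{w+Y(x)}(0)$, which corresponds to the constant function $v=Y(x)$.

The terms which are linear in $Y$ have mean zero. So the point $x$ contributes to $\E\,\Dc(V+Y)-\Dc(V)$ the amount
$$\E\,T(Y\one_U,Y\one_U)-\E[Y(x)^2]\,T(1,1)+O\big(\|F\|(t^{-2}+(\kappa\rho)^3)\big).$$
We have $\E\|Y\|_{(1)}^2\le C(\kappa\rho)^2$ and $\|Y\one_{U^c}\|_{(2)}\le\|Y\|_{(1)}/t$. Removing $\one_U$ thus costs $O(\|F\|(\kappa\rho)^2/t)$. By \eqref{eq:rho}, all the errors so far add up to $O(\|F\|\lambda^{d-\theta}/\rho)$.

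\emph{Step 2: the mean of the quadratic form.} Let $\mathsf c_\zeta(y)=\cos\zeta\cdot(y-x)$, $\mathsf s_\zeta(y)=\sin\zeta\cdot(y-x)$, and
$$\Psi(\zeta)=T(\mathsf c_\zeta,\mathsf c_\zeta)+T(\mathsf s_\zeta,\mathsf s_\zeta)-T(1,1).$$
By \eqref{eq:T}, $|\Psi(\zeta)|\le C\|F\|\min(1,|\zeta|^2)$. Let $\mu_r$ be the positive measure whose Fourier transform is $K(\cdot/r)$. It satisfies $\int\min(1,|\zeta|^2)\,\ud\mu_r\le C\min(1,r^{-2})$. The field $Y$ is stationary, with spectral measure $a^2\int_0^\rho\sigma(r/\lambda)^2r^{2H-1}\mu_r\,\ud r$. Hence
$$\E\,T(Y,Y)-\E[Y(x)^2]\,T(1,1)=\sigma_0^2a^2I(F)+O\big(a^2\|F\|(\rho^{2H-2}+\lambda^{-2H})\big),$$
where
$$I(F):=\int_0^\infty r^{2H-1}\int\Psi\,\ud\mu_r\,\ud r,\qquad|I(F)|\le C\|F\|.$$

\emph{Step 3: the value of $I(F)$.} The linear form $I$ depends only on the restriction of $F_1$ to a neighborhood of $[0,e^{2M}]$. Take first $F(t)=t^n$ there, with $n\ge2$, so that $f(E)=e^{-nE}$. Let $b$ be the bridge of duration $n$ from $x$ to $x$. By the Feynman--Kac formula,
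$$T(v,v)=\frac{e^{nw}}{2(4\pi n)^{d/2}}\,\E\Big(\int_0^nv(b_u)\,\ud u\Big)^2 .$$
The increment $b_u-b_{u'}$ is Gaussian, with covariance $2nq(1-q)\,\mathrm{Id}$, where $q=|u-u'|/n$. So \eqref{eq:norm} gives
$$I(F)=-\frac{e^{nw}}{4(4\pi n)^{d/2}}\int_0^n\!\!\int_0^n\E|b_u-b_{u'}|^{2H}\ud u\,\ud u'=-\gamma'\,e^{nw}n^{-m},$$
with
$$\gamma'=\frac{4^{H-1}\,\Gamma(1+H)^2\,\Gamma(\frac d2+H)}{(4\pi)^{d/2}\,\Gamma(\frac d2)\,\Gamma(2+2H)}.$$
In other words, for these $F$,
\begin{equation}\label{eq:I}
I(F)=\gamma'\,\Big\langle\frac{(E+w)_+^m}{\Gamma(m+1)},\,f'(E)\Big\rangle ,
\end{equation}
where the distribution is defined by analytic continuation in $m$. Since $f(E)=e^{-2E}F_1(e^{-E})$, both sides of \eqref{eq:I} are continuous in $F_1$ for the $C^\infty$ topology. By density of polynomials, \eqref{eq:I} holds for all $F$.

For the function $f$ of Section \ref{sec:field}, $-f'$ is the density of $\nu\xi+\tau u$ near $0$. Elsewhere on $[-3M,\infty)$, it is $O(\nu^j)$ for all $j$, together with its derivatives. Therefore $I(F)=-\gamma'w^m/\Gamma(m+1)+O(\nu)=-\gamma_{d,H}w^m+O(\nu)$. Integrating over $x$ concludes the proof.
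\end{proof}

\section{Proofs of the main theorems}\label{sec:end}

\subsection{Collecting the estimates}
Apply Lemma \ref{lem:mode} to $U_\lambda$, with $L=\lambda$ and $\ell=L_*$. For large $\lambda$,
$$\lambda^{-\alpha d}\le\nu\le C\lambda^{-\alpha H}.$$
By \eqref{eq:avg} and \eqref{eq:conc},
\begin{equation}\label{eq:A}
R(U_\lambda,W)=\E\big[\Dc(W^\perp)\,\big|\,\Fc_*\big]+O_\prec\big(\lambda^{d-\theta-\alpha(d/2-\theta)}\big).
\end{equation}
Proposition \ref{prop:bdry}, with $s=H$ and $\kappa'=\kappa$, then gives
\begin{equation}\label{eq:B}
R(U_\lambda,W)\prec\lambda^{d-\theta+\alpha dn_0}.
\end{equation}

In the rest of this subsection, suppose that $d\ge3$ or $H<1/2$, so that $d/2-\theta>0$. We take $\alpha$ so small that the factors $\nu^{-n_0}$ are absorbed by the negative powers of $\lambda$ which accompany them. The functions $W$, $W^\perp$ and $V:=W^\perp-Y$ are all within $O_\prec(\lambda^{-\alpha H})$ of $W_*$. They can thus be exchanged with $W_*$ in the integrals of Propositions \ref{prop:bdry} and \ref{prop:bulk}.

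If $H>1/2$, then \eqref{eq:A} and Proposition \ref{prop:bdry} give
\begin{equation}\label{eq:C}
R(U_\lambda,W)=-\frac{c_{d-1}}4\int_{\partial U_\lambda}W^{\frac{d-1}2}+O_\prec(\lambda^{d-1-c}).
\end{equation}

Next, $Y$ is independent of $(V,\Fc_*)$, and $V$ satisfies \eqref{eq:class} on $\Ec$ w.o.p. So, for any $H$ allowed here, if the profile equals $\sigma_0$ on $(\lambda^{-2},\rho/\lambda]$, then \eqref{eq:A} and Proposition \ref{prop:bulk} give
\begin{equation}\label{eq:D}
R(U_\lambda,W)=\E\big[\Dc(V)\,\big|\,\Fc_*\big]-\gamma_{d,H}\,\sigma_0^2a^2\int_{U_\lambda}W_*^m+O_\prec(\lambda^{d-\theta-c}).
\end{equation}
Suppose moreover that $W_0\in C^s(\overline\Omega)$ with $H<s<1$. Since $V$ contains no noise at scales below $\rho$, \eqref{eq:good} shows that Proposition \ref{prop:bdry} applies to it with $\kappa'=Ca\rho^{H-s}\log\lambda$. Hence, for $\alpha$ small enough,
\begin{equation}\label{eq:E}
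R(U_\lambda,W)=-\frac{c_{d-1}}4\int_{\partial U_\lambda}W^{\frac{d-1}2}-\gamma_{d,H}\,\sigma_0^2a^2\int_{U_\lambda}W^m+O_\prec(\lambda^{d-\theta-c}).
\end{equation}

\subsection{Almost sure bounds}\label{sec:as}
We return to the undilated variables. Apply \eqref{eq:B}, \eqref{eq:C} and \eqref{eq:E} to $W_0+E$, for $\lambda^d\in\mathbb N$ and $E\in\tau\mathbb Z\cap[-M,M]$. All moments are controlled and the grid has polynomial size. By the Borel--Cantelli lemma, almost surely these estimates hold, up to a factor $\lambda^\eps$, at all grid points with $\lambda$ large for which $\Ec$ occurs.

If $\min(W+E)>0$, then for some integer $M$ the event $\Ec$ occurs at the grid points near $E$ for all large $\lambda$. The quantity $N_{W+E}(\lambda)$ is nondecreasing in $E$ and in $\lambda$. In particular, it lies between its regularized versions at $E-\tau$ and at $E$. The explicit terms vary by $O(1)$ between neighboring grid points.

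So, almost surely and simultaneously for all constants $E$ with $\min(W+E)>0$, the three estimates hold for $\mathcal R_{W+E}(\lambda)$, with $O_\prec(\zeta)$ replaced by $O(\lambda^\eps\zeta)$. Letting $\alpha\to0$ along a sequence in \eqref{eq:B} gives in particular
\begin{equation}\label{eq:F}
\mathcal R_{W+E}(\lambda)=O(\lambda^{d-\theta+\eps})\qquad\text{for all }\eps>0.
\end{equation}

\subsection{Proof of Theorem \ref{th:fbm}}
Take the constant profile $\sigma$. By \eqref{eq:norm}, $\sigma B_H$ has the law of $X-X(0)+S$, where
$$S(x)=\sigma\int_{t>1}t^{H-\frac{d+1}2}\Big(\varphi\Big(\frac{x-y}t\Big)-\varphi\Big(\frac{-y}t\Big)\Big)\,\Xi(\ud y,\ud t)$$
is almost surely smooth and is independent of $X$. We condition on $S$ and absorb it into $W_0$. The theorem follows from the almost sure form of \eqref{eq:E} and from \eqref{eq:F}, with $E=-X(0)$.\qed

\subsection{Proof of Theorem \ref{th:prev}}
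Take $H=s$. For $k\ge0$, let $t_k=2^{-4^k}$ and $\lambda_k=t_k^{-2}$, so that $t_{k+1}=\lambda_k^{-2}$. Let $\rho_k$ be the value of $\rho$ at $\lambda_k$, and note that $\rho_k/\lambda_k\le t_k$. Let $\vartheta_0,\vartheta_1,\dots$ be independent, uniform on $\{1,2\}$ and independent of $\Xi$. Define $X$ by \eqref{eq:X}, with $\sigma=1$ on $(1/2,1]$ and
$$\sigma=16^{-k}\ \text{ on }(\rho_k/\lambda_k,t_k],\qquad\sigma=\vartheta_k16^{-k}\ \text{ on }(t_{k+1},\rho_k/\lambda_k].$$
Then $\sigma(t)$ is comparable to $\log^{-2}(e/t)$. The part of $X$ at scales $(2^{-j-1},2^{-j}]$ is smooth, and its $C^s(\overline\Omega)$ norm is almost surely $O(j^{-3/2})$. So the series converges in $C^s(\overline\Omega)$, with values in a closed separable subspace, and the law of $X$ is tight.

Let $W_0\in C^s(\overline\Omega)$. Conditionally on $(\vartheta_k)$, hypotheses (a) and (b) hold with a fixed $C_0$. Thus \eqref{eq:upper} follows from \eqref{eq:F}, and \eqref{eq:weyl2} follows from the almost sure form of \eqref{eq:C}.

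Let finally $s<1/2$, and fix $M$. Apply \eqref{eq:D} at $\lambda=\lambda_k$, conditionally on $(\vartheta_k)$. Almost surely, for all large $k$ such that $\Ec$ occurs,
$$R(U_{\lambda_k},W)=Z_k-\vartheta_k^2J_k+O(\lambda_k^{d-2s-c/2}),$$
where
$$Z_k=\one_\Ec\,\E\big[\Dc(V)\,\big|\,\Fc_*\big],\qquad J_k=\one_\Ec\,\gamma_{d,s}\,16^{-2k}a^2\int_{U_{\lambda_k}}W_*^m .$$
Since $\gamma_{d,s}\ne0$, we have $|J_k|\ge c\lambda_k^{d-2s}\log^{-4}\lambda_k$ on $\Ec$.

The variables $Z_k$ and $J_k$ involve the profile only on $(\rho_k/\lambda_k,1]$. They are therefore functions of $\Xi,\vartheta_0,\dots,\vartheta_{k-1}$. For at least one of the two values of $\vartheta_k$, we have $|Z_k-\vartheta_k^2J_k|\ge\frac32|J_k|$. By the conditional Borel--Cantelli lemma, this inequality holds infinitely often, almost surely.

On $\{\min W>0\}$, for some integer $M$ the event $\Ec$ occurs for all large $k$. The regularized count at $\lambda_k$ lies between $N_W(\lambda_k)$ and $N_W(\lambda_k(1+C\lambda_k^{-d}))$. Hence the upper limit in \eqref{eq:exact} is at least $d-2s$. The reverse inequality is \eqref{eq:upper}.\qed

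\section{Appendix}

We state here the three standard tools used in the proofs.

\subsection{Helffer--Sj\"ostrand formula}

\begin{propo}\label{prop:HS}
Let $F$ be smooth and supported in a fixed compact interval, and let $n\ge2$. There is a function $\widetilde F$, supported in a fixed bounded set and in $\{\Re z\in\operatorname{supp}F\}$, such that for every bounded self-adjoint operator $A$,
$$F(A)=\frac1\pi\int_{\mathbb C}\bar\partial\widetilde F(z)\,(A-z)^{-1}\,\ud^2z .$$
It can be chosen so that $\int|\bar\partial\widetilde F|\,|\Im z|^{-j}\ud^2z\le C\|F\|_{C^{n+1}}$ for $0\le j\le n$. If $F$ satisfies \eqref{eq:symb}, it can instead be chosen so that this integral is at most $C_j\nu^{1-j}$ for $1<j\le n$.
\end{propo}

\begin{proof}
The formula holds (see \cite[Chap.~2]{Da}) for
$$\widetilde F(t+\ii y)=\psi\big(y/r(t)\big)\sum_{j=0}^nF^{(j)}(t)\frac{(\ii y)^j}{j!},$$
where $\psi\in C_c^\infty((-1,1))$ equals $1$ near $0$ and $r$ is smooth and positive. The first bound follows with $r=1$. For the second, take $r(t)=(\nu^2+(t-1)^2)^{1/2}$. Then $|\bar\partial\widetilde F|\le C|y|^nr^{-n-1}\one_{|y|\le r}$, so the integral is at most $C\int r^{-j}\ud t\le C_j\nu^{1-j}$.
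\end{proof}

\subsection{Feynman--Kac formula}
For an open set $U$ and a bounded function $V$, we have (see \cite{CZ})
\begin{equation}\label{eq:FK}
e^{\Delta_U+V}(y,y')=\frac{e^{-|y-y'|^2/4}}{(4\pi)^{d/2}}\;\E\Big[\one_{b([0,1])\subset U}\exp\int_0^1V(b_u)\,\ud u\Big],
\end{equation}
where $b$ is the bridge of duration $1$ from $y$ to $y'$ of the Brownian motion with generator $\Delta$. This kernel is continuous on $U\times U$. The same formula at time $t$ gives $\Tr e^{t\Delta_U}\le|U|(4\pi t)^{-d/2}$, and therefore
\begin{equation}\label{eq:crude}
N(U,V)\le C|U|\,(1+\|V\|_\infty)^{d/2}.
\end{equation}

\subsection{A moment inequality}

\begin{propo}\label{prop:ES}
Let $Z$ be a function of independent variables $\xi_0,\xi_1,\dots,\xi_n$, and let $Z^{(i)}$ be obtained by resampling $\xi_i$. For $2\le p<\infty$,
$$\big\|Z-\E[Z\,|\,\xi_0]\big\|_{L^p}\le C_p\Big(\sum_{i=1}^n\|Z-Z^{(i)}\|_{L^p}^2\Big)^{1/2}.$$
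\end{propo}

\begin{proof}
The $i$-th martingale increment is $\E[Z-Z^{(i)}\,|\,\xi_0,\dots,\xi_i]$. Apply Burkholder's square function inequality \cite{Bu}, and then Minkowski's inequality in $L^{p/2}$.
\end{proof}

\end{document}
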